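\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}{\operatorname{avg}}

\title[Poulsen simplices of stationary states]{Poulsen simplices of stationary states\\ and the first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ben Ayun, the stationary states for the inner action of a generating group of unitaries form a Choquet simplex. We identify this simplex for full free products of two $\Z$-graded $C^*$-algebras, including $C^*(\F_d)$ for $2\le d\le\infty$: it is the Poulsen simplex whenever the random walk has finite first moment. We then show that the moment hypothesis is optimal up to a logarithm. Every countable group that maps onto $\F_2$ carries a generating measure with $\sum\mu(g)|g|/\log(2+|g|)<\infty$ for which the extreme stationary states are not dense.
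\end{abstract}
\maketitle

\section{Introduction}

Up to affine homeomorphism, exactly one metrizable Choquet simplex with more than one point has a dense set of extreme points. It is called the Poulsen simplex \cite{LOS}. Orovitz, Slutsky and Vigdorovich proved that the traces on $C^*(\F_d)$ form this simplex \cite{OSV}, and Ioana, Spaas and Vigdorovich determined the full free products for which the same holds \cite{ISV}.

Let $A$ be a unital separable $C^*$-algebra generated by a countable group $\Gamma\le U(A)$, and let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. A state $\varphi$ is \emph{$\mu$-stationary}, in the sense of Hartman and Kalantar \cite{HK}, if
\[
\varphi(x)=\sum_g\mu(g)\varphi(g^{-1}xg),\qquad x\in A.
\]
Ben Ayun proved that the set $S_\mu(A)$ of these states is a Choquet simplex containing the traces as a closed face \cite{BA}. In particular $S_\mu(C^*(\F_d))$ has a Poulsen face. We ask whether the whole simplex is Poulsen. The answer depends on the tail of $\mu$.

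Call the pair $(A,\Gamma)$ \emph{graded} if there is a surjective homomorphism $d\colon\Gamma\to\Z$ such that $g\mapsto z^{d(g)}g$ extends to an automorphism of $A$ for every $z\in\mathbb T$. The full and reduced $C^*$-algebras of a group that maps onto $\Z$ are examples. For $g$ in a free product, let $|g|$ be its number of syllables.

\begin{introthm}[Theorem \ref{thm:poulsen}]\label{A}
Let $(A_1,\Gamma_1)$ and $(A_2,\Gamma_2)$ be graded, and let $A=A_1*A_2$ be the unital full free product. If $\mu$ is a generating measure on $\Gamma_1*\Gamma_2$ with $\sum\mu(g)|g|<\infty$, then $S_\mu(A)$ is the Poulsen simplex. Moreover, every nonempty open subset of $S_\mu(A)$ contains the face $S_\mu(B)$ for some simple quotient $B$ of $A$.
\end{introthm}

This covers every generating measure with finite first moment on $\F_d$, $2\le d\le\infty$. No symmetry is assumed.

A trace remains a trace when the generators are perturbed inside a tracial algebra. Stationarity has no such stability, so we control all stationary states of a suitable representation at once. We arrange copies of given GNS representations along a tree, in the spirit of Bowen's work on invariant random subgroups \cite{Bow}. A representation close to the trivial one, the \emph{clock}, carries the random walk through these copies at a definite speed.

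One might expect the moment hypothesis to be removable. It is not.

\begin{introthm}[Theorem \ref{thm:counter}]\label{B}
Let $\Gamma$ be a countable group that maps onto $\F_2$, and let $|\cdot|$ be any length function on $\Gamma$. There is a generating measure $\mu$ with
\[
\sum_g\mu(g)\frac{|g|}{\log(2+|g|)}<\infty
\]
such that $S_\mu(C^*(\Gamma))$ is not the Poulsen simplex.
\end{introthm}

Thus no moment of order less than one suffices in Theorem \ref{A}. The measure is obtained by stopping another random walk. Chawla and Frisch showed that such transforms can enlarge the Poisson boundary \cite{CF}. Our stopping rule uses random hashing, an idea taken from privacy amplification against quantum adversaries \cite{RK}.

The closest commutative result is due to Bowen, Hartman and Tamuz: if $\mu$ has finite entropy, the stationary measures on $[0,1]^\Gamma$ form the Poulsen simplex \cite{BHT}. We do not know whether finite entropy suffices in Theorem \ref{A}, or whether the measure in Theorem \ref{B} can be symmetric.

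\section{Preliminaries}

\subsection{Stationary states}
We allow $\Gamma$ to act through a homomorphism into $U(A)$ whose image generates $A$. For a finite measure $\nu$ on $\Gamma$ put
\[
\Phi_\nu(x)=\sum_g\nu(g)g^{-1}xg,\qquad \nu*\psi=\psi\circ\Phi_\nu,\qquad \|x\|_\psi=\psi(x^*x)^{1/2}.
\]
We use the same notation in unitary representations of $\Gamma$.

\begin{prop}[{\cite[Sections 3 and 4]{BA}}]\label{prop:BA}
Let $\mu$ be generating. Then $S_\mu(A)$ is a Choquet simplex. Let $\varphi\in S_\mu(A)$ have GNS triple $(\pi,H,\xi)$, and put $M=\pi(A)''$. Then $\xi$ is separating for $M$, the fixed points of $\Phi_\mu$ in $M$ form the center of $M$, and $\varphi$ is extreme if and only if $M$ is a factor.
\end{prop}

\begin{lem}\label{lem:mean}
If $\varphi$ is extreme and $x_N=\frac1N\sum_{n<N}\Phi_\mu^n(x)$, then $\pi(x_N)\to\varphi(x)1$ strongly.
\end{lem}
\begin{proof}
Every weak cluster point is fixed by $\Phi_\mu$, hence equals $\varphi(x)1$. The mean ergodic theorem for the contraction $y\xi\mapsto\Phi_\mu(y)\xi$ gives norm convergence on $\xi$, and $\xi$ is cyclic for $M'$.
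\end{proof}

\subsection{Propagation}
Let $D$ be a self-adjoint operator with spectrum in $\{0,1,\dots\}$. We call its eigenspaces \emph{levels}. An operator $U$ has \emph{propagation} at most $m$ if it changes the level by at most $m$. In that case
\begin{equation}\label{eq:band}
U=\sum_{|i|\le m}U_i,\qquad \|U_i\|\le\|U\|,\qquad h(D)U_i=U_ih(D+i).
\end{equation}
If $\rho$ is a unitary representation of a free product in which every syllable has propagation at most one, then \eqref{eq:band} and the Leibniz rule give
\begin{equation}\label{eq:lip}
\|\rho_g^*h(D)\rho_g-h(D)\|\le2|g|\operatorname{Lip}(h).
\end{equation}
The letter $C$ denotes constants that may change from line to line.

\section{The clock}

In this section and the next, $A$, $\Gamma=\Gamma_1*\Gamma_2$ and $\mu$ are as in Theorem \ref{A}. Let $d_i$ be the gradings and fix $a_i\in\Gamma_i$ with $d_i(a_i)=1$. Until the proof of Theorem \ref{thm:poulsen} we assume $e,a_1,a_2\in\operatorname{supp}\mu$.

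Let $\Lambda=\langle x_1\rangle*\langle x_2\rangle=\Z/3*\Z/3$, with left regular representation $\lambda$, and let $D\delta_h=|h|\delta_h$. For $0<\theta\le1$ define a representation $\sigma^\theta$ of $\Gamma$ by
\begin{equation}\label{eq:clock}
\sigma^\theta_g=\lambda(x_i)^{\theta d_i(g)}\quad(g\in\Gamma_i),\qquad\text{and put}\qquad X^\theta_g=(\sigma_g^\theta)^*D\sigma_g^\theta-D\quad(g\in\Gamma).
\end{equation}
Powers are defined by the principal logarithm. Syllables have propagation at most one, $\|\sigma^\theta_g-1\|=O_g(\theta)$, and $\lambda(x_i)$ is a polynomial in $\sigma^\theta_{a_i}$.

We use two standard facts. First, $\Lambda$ is virtually free, so it has rapid decay \cite{Jol}: for some polynomial $P$, we have $\|\lambda(\zeta)\|\le P(m)\|\zeta\|_2$ whenever $\zeta$ is supported in the ball of radius $m$. Second, conjugation by $\Lambda$ has no almost invariant vectors in the Hilbert--Schmidt operators on $\ell^2\Lambda$ or in $\ell^2(\Lambda\setminus\{e\})$. Indeed, centralizers of nontrivial elements are cyclic, so both representations are weakly contained in $\lambda$. Rapid decay is applied to stationary states on reduced group algebras in \cite{AGKP}. We need a larger algebra.

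Let $\BB_m$ consist of the operators $\sum_{|h|\le m}\lambda_hf_h$, where each $f_h\in\ell^\infty(\Lambda)$ depends only on the first $m$ syllables. Let $\BB$ be the norm closure of $\bigcup_m\BB_m$. We have $\BB_m\BB_n\subset\BB_{m+n}$ and $X_g^\theta\in\BB$.

\begin{lem}\label{lem:unique}
In the representation $\sigma^\theta$, the sequence $\Phi_\mu^n(T)$ converges in norm to a scalar for every $T\in\BB$.
\end{lem}
\begin{proof}
Write $\mu=\varepsilon\mu_0+(1-\varepsilon)\mu_1$, with $\mu_0$ uniform on $\{e,a_1,a_2\}$ and $0<\varepsilon<1$. By the second fact and uniform convexity, $\Phi_{\mu_0}$ has norm at most some $\gamma<1$ on both Hilbert spaces above. We have $\Phi_\mu^n=\E\Theta_n$, where $\Theta_n$ is a composition of $n$ independent maps. Each is $\Phi_{\mu_0}$ with probability $\varepsilon$, and otherwise conjugation by a $\mu_1$-random element. Fix $T\in\BB_m$. With probability tending to one, $\Phi_{\mu_0}$ occurs at least $\varepsilon n/2$ times and $\Theta_nT\in\BB_{Cn}$. If $T\in\lambda(\C\Lambda)$ has trace zero, then $\|\Theta_nT\|\le P(Cn)\gamma^{\varepsilon n/2}\|T\delta_e\|$ on this event. This proves the lemma on $C_r^*(\Lambda)$.

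For a syllable $t$ let $r_t\delta_k=\delta_{kt}$. For $T\in\BB_m$ the commutator $[T,r_t]$ has finite rank. If $h=h't$ is reduced, put $\zeta_h=[T,r_t]\delta_{h'}$. This vector is supported in the ball of radius $2m$, and vanishes if $|h|>m$. Telescoping along reduced words gives
\[
T=\lambda(T\delta_e)+\sum_{j=1}^m\sum_{|h|=j}\lambda(\zeta_h)\lambda_h^*1_{[h]},
\]
where $1_{[h]}$ projects onto the words beginning with $h$. For fixed $j$ these projections are orthogonal. Hence
\[
\operatorname{dist}(T,C^*_r(\Lambda))\le mP(2m)\Big(\sum_t\|[T,r_t]\|_{\rm HS}^2\Big)^{1/2}.
\]
Apply this to $\Theta_nT$ on the event above, using $[\Theta_nT,r_t]=\Theta_n[T,r_t]$. We get $\operatorname{dist}(\Phi_\mu^nT,C_r^*(\Lambda))\to0$. Since $\Phi_\mu$ is a unital contraction, the lemma follows.
\end{proof}

A \emph{tower} is a space $\HH=\bigoplus_{h\in\Lambda}E_{|h|}$, where $E_0\subset E_1\subset\cdots$ are Hilbert spaces. Let $D=|h|$ on the summand indexed by $h$. A coset $\{h,x_ih,x_i^2h\}$ whose shortest element has length $j$ gives an \emph{$i$-block}
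\[
E_j\oplus E_{j+1}\oplus E_{j+1}=(\C^3\otimes E_j)\oplus\big(\C^2\otimes(E_{j+1}\ominus E_j)\big).
\]
Let $\lambda(x_i)$ act by translation on $\C^3$ and trivially on the second summand. Then \eqref{eq:clock} defines $\sigma^\theta$ and $X^\theta_g$ on $\HH$.

\begin{prop}\label{prop:clock}
For every $\delta\in(0,1)$ there are a convolution power $\nu$ of $\mu$ and $w>0$ such that, on every tower,
\begin{enumerate}
\item $\sum\nu(g)X_g^\theta\ge1$ for all $\theta\in[\delta,1]$;
\item $\sum\nu(g)\|X_g^\delta-w\|_\psi\le\delta w$ for every state $\psi$ on $B(\HH)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Y_n=\sum\mu^{*n}(g)X_g^\theta$. The identity $X_{gg'}=\sigma_{g'}^*X_g\sigma_{g'}+X_{g'}$ gives $Y_n=\sum_{j<n}\Phi_\mu^jY_1$. On $\ell^2\Lambda$, Lemma \ref{lem:unique} shows that $Y_n/n$ converges in norm to a scalar $v_\theta$. Let $Q_n$ project onto the ball of radius $cn$. Since $\Phi_\mu$ is a strict contraction for the Hilbert--Schmidt norm, $\langle\Phi_\mu^n(Q_n)\delta_e,\delta_e\rangle\to0$ if $c>0$ is small. Hence $v_\theta\ge c>0$.

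A tower is a direct sum of copies of $\ell^2\Lambda$ and of $\ell^2(\Lambda/\langle x_i\rangle)$. On the latter, $D$ is a constant plus the length of the shortest coset representative. Embed such a summand equivariantly in $\ell^2\Lambda$ as the functions constant on cosets. Its operator $D$ is then the compression of $D$ up to a constant, so its $X_g^\theta$ is the compression of $X_g^\theta$. Thus $Y_n/n\to v_\theta$ uniformly over towers. The operator $Y_n$ is norm continuous in $\theta$, and $Y_n\ge1$ implies $Y_{jn}\ge1$. By compactness, (1) holds for $\mu^{*n}$ whenever $n$ is a multiple of some $n_0$.

Now take $\theta=\delta$, $v=v_\delta$, and a multiple $m$ of $n_0$ with $\|Y_m-vm\|\le\delta vm/2$. Let $g_1,\dots,g_j$ be independent with law $\mu^{*m}$, and put $U_i=\sigma_{g_{i-1}\cdots g_1}$. Up to an error of norm at most $\delta vmj/2$,
\[
X_{g_j\cdots g_1}-vmj=\sum_iU_i^*(X_{g_i}-Y_m)U_i .
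\]
Split $X_{g_i}$ according to whether $|g_i|\le K$, and center both parts. The bounded parts give orthogonal terms for $\E\|\cdot\|_\psi^2$. So the expected $\psi$-norm of the sum is at most $4K\sqrt j+4j\,\E[|g_1|;|g_1|>K]$. Choose $K$ and then $j$ large, and take $\nu=\mu^{*mj}$ and $w=vmj$.
\end{proof}

\section{The Poulsen structure of stationary states}

Fix $\delta,\nu,w$ as in Proposition \ref{prop:clock}. Fix extreme states $\varphi_0,\dots,\varphi_{r-1}\in S_\mu(A)$, with repetitions allowed, and extend the list periodically. Let $(\pi^k,H_k,\xi_k)$ be the GNS triple of $\varphi_k$. We also write $\pi^k$ for its amplification to $K_k=H_k\otimes\ell^2$. For $k\ge1$ choose a unitary
\[
J_k\colon K_{k-1}\oplus K_k\to K_k
\]
that is the identity on $\xi_k^\perp\otimes\ell^2\subset K_k$. We use it to identify $K_{k-1}$ with a subspace of $\xi_k\otimes\ell^2$.

Given integers $R$ and $L>10R$, form the tower $\HH$ with $E_j=K_k$ for $kL\le j<(k+1)L$. On this $E_j$ put
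\[
\pi_j=\begin{cases}J_k(\pi^{k-1}\oplus\pi^k)J_k^*&\text{if $k\ge1$ and $j<kL+R$},\\ \pi^k&\text{otherwise.}\end{cases}
\]
Then $\pi_j$ is the restriction of $\pi_{j+1}$, except when $j+1=kL+R$. In that case $E_j=E_{j+1}$. Let $\theta_j=1$ if $\operatorname{dist}(j,L\Z)\le2R$, let $\theta_j=\delta$ if $\operatorname{dist}(j,L\Z)\ge3R$, and interpolate linearly. For $g\in\Gamma_i$ define
\[
\rho_g=\lambda(x_i)^{\theta_jd_i(g)}\pi_{j+1}(g)\quad\text{on each $i$-block joining levels $j$ and $j+1$.}
\]
The two factors commute. Diagonalizing $\lambda(x_i)$ and using the grading, we see that $\rho$ extends to $A_i$, and hence to $A$. At levels of the $k$th period whose distance from $L\Z$ exceeds $3R+|g|+1$, we have $\rho_g=\sigma^\delta_g\pi^k_g$.

For each $L$ let $\psi=\psi_L$ be an arbitrary state on $B(\HH)$ that is $\nu$-stationary for $\rho$. Put $P_I=1_{I+L\Z}(D)$. We first show that $\psi$ does not concentrate near $L\Z$, by a positive commutator argument in the style of Kato \cite{Kato}.

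\begin{lem}\label{lem:layer}
There are $R$ and $C$ such that $\psi(P_I)\le C|I|/L$ for all large $L$, all such $\psi$, and all intervals $I\subset\Z$.
\end{lem}
\begin{proof}
Let $\ell$ be an integer, chosen below. Let $I$ maximize $m=\psi(P_I)$ among intervals of size $\ell$. Then $m\ge\ell/L$, and $\psi(P_{I'})\le(1+|I'|/\ell)m$ for every interval $I'$. Let $u\colon\mathbb R\to[0,1]$ be $L$-periodic and $1/\ell$-Lipschitz, equal to one on $I$, and supported within distance $\ell$ of $I+L\Z$. Let $h'=u^2$, and put
\[
Z_g=\rho_g^*h(D)\rho_g-h(D),\qquad X_g^\rho=\rho_g^*D\rho_g-D .
\]
For some $\alpha\le3\ell/L$, the function $h(t)-\alpha t$ is periodic with oscillation at most $3\ell$. Stationarity gives
\begin{equation}\label{eq:flux}
\sum\nu(g)\psi(Z_g)=\alpha\sum\nu(g)\psi(X_g^\rho)\le C\ell/L .
\end{equation}

The operator $Z_g$ is supported on the levels within $\ell+|g|$ of $I+L\Z$. Its norm is at most $\min\{2|g|,\,3\ell+6\ell|g|/L\}$. Treating $|g|\le\ell$ and $|g|>\ell$ separately, we get $|\psi(Z_g)|\le Cm|g|$ with an absolute constant. The same bound holds for $u(D)X_g^\rho u(D)$ and $u(D)X_g^\theta u(D)$. For fixed $g$, \eqref{eq:band} gives $Z_g=u(D)X^\rho_gu(D)+O_g(1/\ell)$, and the error has the support just described. By dominated convergence we can fix $\ell$, independently of $R,L,\psi$, so that
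\[
\sum\nu(g)\,\big|\psi\big(Z_g-u(D)X_g^\rho u(D)\big)\big|\le m/4 .
\]

Let $\theta=\theta_j$ for some $j\in I$. We claim that $u(D)(X_g^\rho-X_g^\theta)u(D)=O_{g,\ell}(1/R)$. In each period this operator involves only an interval of $O_{g,\ell}(1)$ levels. If the interval avoids $kL+R$, the $\pi_j$ on it are restrictions of one representation. That representation commutes with $\lambda$ and $D$, so it cancels from $X_g^\rho$, and the $\theta_j$ vary by $O(1/R)$. If the interval contains $kL+R$ and $R$ is large, then $E_j$ is constant and $\theta_j=1$ on it. There $\rho_g$ permutes the summands of $\HH$ exactly as $\sigma_g^1$ does, so $X_g^\rho=X_g^1$. This proves the claim.

We can therefore fix $R$ so that replacing $X_g^\rho$ by $X_g^\theta$ costs at most another $m/4$. Proposition \ref{prop:clock}(1) and \eqref{eq:flux} now give $m\le\psi(u(D)^2)\le m/2+C\ell/L$.
\end{proof}

Fix this $R$. For $0\le i<r$ and $F\colon[0,1]\to B(H_i)$, let $[F]_i$ act as $F(j/L-k)\otimes1$ on level $j$ when $k=\lfloor j/L\rfloor\equiv i\pmod r$, and as zero on other levels. Choose a smooth $\chi\colon\mathbb R\to[0,1]$ with compact support in $(0,1)$ and $\int|\chi'|=2$. By Lemma \ref{lem:layer} we can take it equal to one on so much of $(0,1)$ that, for large $L$,
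\begin{equation}\label{eq:mass}
\psi\Big(1-\sum_i[\chi]_i\Big)\le\delta^2 .
\end{equation}

\begin{lem}\label{lem:transport}
If $x=x^*\in A$ and $\varphi_i(x)=0$, then
\[
\limsup_{L\to\infty}|\psi([\chi\pi^i(x)]_i)|\le2\delta\|x\| .
\]
Moreover, $\limsup_L|\psi([\chi]_i-[\chi]_{i'})|\le\delta$ for all $i,i'$.
\end{lem}
\begin{proof}
We drop the index $i$ and write $X_g=X^\delta_g$. For $t\ge0$ put
\[
F(t)=\sum_{n\ge0}\chi(t+nw/L)\,\pi(\Phi_\nu^nx),\qquad F_g=\pi_g^*F\pi_g .
\]
The functions $F,F',F''$ are $O(L)$, and $w\|F'\|_\infty/L\le2\|x\|+o(1)$. Also $F$ vanishes on a fixed neighborhood of $1$. The state $\varphi_i$ is factorial, hence extreme in $S_\nu(A)$. Lemma \ref{lem:mean} and summation by parts show that $F(0)/L\to0$ strongly. Finally, $\Phi_\nu F(t+w/L)=F(t)-\chi(t)\pi(x)$, so
\begin{equation}\label{eq:poisson}
\Phi_\nu F-F+\tfrac wL\Phi_\nu F'=-\chi\pi(x)+O(1/L).
\end{equation}

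Let $\Delta_g=\rho_g^*[F]\rho_g-[F_g]$. By telescoping, $\Delta_g$ is a sum of $|g|$ operators of the form $\rho_s^*[F_h]\rho_s-[F_{hs}]$, with $s$ a syllable, each conjugated by a unitary of propagation at most $|g|$. Such an operator is block diagonal, with norm at most $C$ on the blocks farther than $3R$ from $L\Z$. Also $\|\Delta_g\|\le CL$. So $\Delta_g$ is the sum of an operator of norm at most $C|g|$ and an operator of norm at most $C(L+|g|)$ supported within $3R+|g|+2$ of $L\Z$. Lemma \ref{lem:layer} gives, uniformly in $L$,
\begin{equation}\label{eq:dom}
|\psi(\Delta_g)|\le C|g|+C(L+|g|)\min\{1,|g|/L\}\le C|g| .
\end{equation}

We claim that $\|\Delta_g\|=o(L)$ for fixed $g$. Fix $s,h$ and consider the blocks within $3R$ of $kL$, where $k\equiv i$. Near the other multiples of $L$ everything vanishes. Below level $kL$ we have $[F_h]=0$. From level $kL$ on we have $[F_h]=LY_L\otimes1+O(1)$, where the $Y_L$ are self-adjoint and tend strongly to zero. Let $Q$ project onto $\{\xi,\pi_s\xi\}^\perp$. Since $1-Q$ has finite rank, replacing $Y_L$ by $QY_LQ$ costs $o(1)$ in norm. The operator $QY_LQ\otimes1$ vanishes on $K_{k-1}$, so it commutes with $\lambda$ on these blocks. Moreover $\pi_j(s)^*$ and $\pi^k(s)^*$ agree on $QH_k\otimes\ell^2$, by the choice of $J_k$. The claim follows.

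On levels farther than $3R+2|g|+2$ from $L\Z$, Taylor's formula and \eqref{eq:band} give $\Delta_g=L^{-1}[F_g']X_g+O_g(1/L)$. The remaining levels, enlarged by the propagation, have mass $O_g(1/L)$. Hence $\psi(\Delta_g)=L^{-1}\psi([F'_g]X_g)+o(1)$. By stationarity, \eqref{eq:dom} and dominated convergence,
\[
0=\psi([\Phi_\nu F-F])+L^{-1}\sum\nu(g)\psi([F_g']X_g)+o(1).
\]
By Proposition \ref{prop:clock}(2), replacing $X_g$ by $w$ costs at most $2\delta\|x\|+o(1)$. Now \eqref{eq:poisson} gives the first assertion.

For the second, let $h$ be $r$-periodic with $h'(D/L)=[\chi]_i-[\chi]_{i'}$. The operator $L(\rho_g^*h(D/L)\rho_g-h(D/L))$ has norm at most $2|g|$ by \eqref{eq:lip}, and equals $h'(D/L)X_g+O_g(1/L)$. Apply stationarity and Proposition \ref{prop:clock}(2) as before.
\end{proof}

\begin{thm}\label{thm:poulsen}
Let $A=A_1*A_2$ for graded pairs $(A_i,\Gamma_i)$, and let $\mu$ be a generating measure on $\Gamma_1*\Gamma_2$ with finite first moment. Every nonempty open subset of $S_\mu(A)$ contains $S_\mu(B)$ for some simple quotient $B$ of $A$, and $S_\mu(A)$ is the Poulsen simplex.
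\end{thm}
\begin{proof}
By the Krein--Milman theorem, the open set contains an average $\varphi=\frac1r\sum_i\varphi_i$ of extreme states. For large $N$ the support of $\mu'=\frac1N\sum_{n<N}\mu^{*n}$ contains $e,a_1,a_2$. The $\varphi_i$ are factorial, so they are extreme in $S_{\mu'}(A)$. Run the construction for $\mu'$.

For fixed $g$ and large $L$ we have $\rho_g[\chi]_i=\sigma_g^\delta[\chi\pi_g^i]_i$. Use \eqref{eq:mass}, and apply Lemma \ref{lem:transport} to the real and imaginary parts of $g-\varphi_i(g)$. This gives
\[
\limsup_L|\psi_L(\rho_g)-\varphi(g)|\le C(g,r)\,\delta
\]
for every choice of the states $\psi_L$. Every $\mu$-stationary state on $\rho(A)$ has a $\mu$-stationary extension to $B(\HH)$: take a cluster point of the Ces\`aro averages of any extension. So for small $\delta$ and large $L$, the open set contains $S_\mu(\rho(A))$. If $B$ is a simple quotient of $\rho(A)$, then $S_\mu(B)$ is a nonempty closed face of $S_\mu(A)$. It contains an extreme point, so extreme points are dense.

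It remains to see that $S_\mu(A)$ is not a point. For unitary matrices $V_1,V_2$, the maps $g\mapsto g\otimes V_i^{d_i(g)}$ on $\Gamma_i$ define a homomorphism $A\to A_1\otimes A_2\otimes M_2$. Choosing the $V_i$ to commute or to anticommute gives stationary states with values $1$ and $-1$ at $a_1a_2a_1^{-1}a_2^{-1}$. Proposition \ref{prop:BA} completes the proof.
\end{proof}

\section{Extreme stationary states for a heavy-tailed walk}

The notation of the last two sections is no longer in force. Let $\Gamma\to\F_2$ be surjective with kernel $\Gamma_0$, and let $a,b\in\Gamma$ lift the free generators. We construct $\mu$ and a self-adjoint $f\in C^*(\Gamma)$ such that $\psi(f)\re\psi(b)$ is small for all extreme $\psi\in S_\mu(C^*(\Gamma))$, but not for all stationary $\psi$.

\subsection{The random walk}
Let $Y$ be the set of pairs $(p,\ell)$, with $p\in\Z$ a \emph{position} and $\ell\colon\Z\to\Z$ a finitely supported configuration of \emph{lamps}. Let $a$ add one to $p$, let $b$ add one to $\ell(p)$, and let $\Gamma_0$ act trivially.

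Fix a large integer $k_0$. Put $m_0=3$ and $L_0=N_0=M_0=1$. For $k\ge1$ put
\[
m_k=3^{100^{k+k_0}},\qquad L_k=2^{m_k^2},\qquad N_k=L_{k+1},\qquad M_k=m_0\cdots m_{k-1}\le m_k^{1/50}.
\]
Let $\varepsilon_k=N_k/N_{k+1}$ for $k\geq0$. The symbol $\eta$ denotes quantities that tend to zero as $k_0\to\infty$, uniformly in all other data.

A \emph{move} is an element $sb^{2x+y}$, where $x,y$ are fresh independent fair bits. A \emph{letter} is a random string of moves, defined recursively according to its \emph{rank}.
\begin{itemize}
\item A letter of rank $0$ is one move. With probability $1-N_1^{-2}$ it has $s=a$. Otherwise $s$ is drawn from a fixed law with support $\{a^{\pm1},b^{\pm1}\}\cup\Gamma_0$ and finite mean length.
\item A letter of rank $k\ge1$ begins with a \emph{prefix} of $N_{k-1}^5$ independent letters conditioned to have rank less than $k$. It ends with a move, its \emph{marker}, in which $s=a^{3L_k}ba^jba^{3L_k}$. Here $j\in[L_k,2L_k)$ injectively encodes an independent, uniformly random function $h\colon\Z/m_k\to\Z/m_{k-1}$, the \emph{seed}.
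\end{itemize}
A random letter has rank at least $k$ with probability $1/N_k$. Strings are multiplied from right to left. The \emph{lamps of a marker} are the two lamps changed by its factor $s$. By induction, a letter of rank $k\ge1$ is a product of at most $\sqrt{N_k}$ elements of $\{a^{\pm1},b^{\pm1}\}\cup\Gamma_0$. In particular, a random letter has finite mean length.

Consider a string of letters whose first and last members, called \emph{opening} and \emph{closing}, have rank $k\ge1$. Let it act on $Y$. Let $P$ be the position of the first lamp of the opening marker, and let $h$ be the closing seed. Let $\ell'$ be the lamp increment caused by the opening letter, and $\ell''$ that caused by the other letters. In each case omit the two lamps of the last marker. The \emph{key} of the string is
\begin{equation}\label{eq:key}
\sum_{q\ge P-N_{k-1}^4}\overline{\ell'(q)}\,h(q-P)+\sum_q\ell''(q)\,h(q-P)\in\Z/m_{k-1},
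\end{equation}
where the bar denotes parity, with values in $\{0,1\}$.

Now read an independent sequence of letters, and let $w_n$ be the product of the first $n$. Letters inside prefixes are not counted separately. We keep \emph{counters} $c_k\in\Z/m_k$, initially zero. A letter of rank $k$ acts on them as follows.
\begin{enumerate}
\item Add one to $c_k$, and set $c_j=0$ for $j<k$.
\item Suppose that $k\ge1$, that now $c_k=0$, and that at least $m_k$ letters of rank $k$ have occurred since the last letter of higher rank, or since the start if there is none. Then set $c_{k-1}$ equal to the key of the string running from the first to the last of the $m_k$ most recent letters of rank $k$.
\end{enumerate}
A \emph{return time} is a time at which all counters vanish. After it the counters depend only on later letters. Let $T$ be the first positive return time, and let $\mu$ be the law of $w_T$.

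A \emph{$k$-stretch} starts at time zero or just after a letter of rank at least $k$. It ends with the next such letter, its \emph{terminal} letter. Its length is geometric with mean $N_k$. Its \emph{times} are the instants at which its letters begin. Such a time is \emph{active} if $c_0=\dots=c_{k-1}=0$. At the start of the stretch, all these counters vanish except possibly $c_{k-1}$, whose value is the \emph{phase}. Let $z_k^p$ be the expected number of active times in a $k$-stretch of phase $p$.

Let $\mu_{<k}$ be the part of $\mu$ coming from the event that the first $T$ letters have rank less than $k$. Let $1-p_k$ be its mass, so that $z_k^0=1/p_k$. Define
\[
R_k=p_k\sum_{j\ge0}\mu_{<k}^{*j},\qquad Q_k=(\mu-\mu_{<k})/p_k .
\]
Thus $R_k$ is the normalized occupation measure of $w_n$ at the return times of the first $k$-stretch, and
\begin{equation}\label{eq:almost}
\mu*R_k-R_k=p_k(Q_k*R_k-\delta_e).
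\end{equation}

\begin{lem}\label{lem:walk}
We have $|z_k^pM_k/N_k-1|\le\eta$. The time $T$ is almost surely finite, $\mu$ is generating, and $\sum\mu(g)|g|/\log(2+|g|)<\infty$.
\end{lem}
\begin{proof}
A $(k+1)$-stretch contains a geometric number of $k$-stretches, with mean $1/\varepsilon_k$. Whatever its phase, the expected number of these with $c_k=0$ is $(1+O(m_k\varepsilon_k))/(m_k\varepsilon_k)$. Since $\sum m_k\varepsilon_k\le\eta$, the first assertion follows by induction. Hence $p_k\to0$ and $T<\infty$. Three letters of rank $0$ produce a return, so $\operatorname{supp}\mu$ contains $\{a^{\pm1},b^{\pm1}\}\cup\Gamma_0$.

Let $T_k$ be the minimum of $T$ and the index of the first letter of rank at least $k$. Wald's identity gives $\E T_k=N_kp_k\le2M_k$. Let $\Omega_k$ be the event that the largest rank among the first $T$ letters is $k$. It has probability at most $p_k$, and Wald's identity gives $\E[|w_T|;\Omega_k]\le C\,\E T_{k+1}\le CM_{k+1}$. Split according to whether $|w_T|\le\sqrt{N_k}$. For $k\ge1$, the contribution of $\Omega_k$ to the moment is then at most $CM_k/\sqrt{N_k}+CM_{k+1}/\log N_k$. This is summable.
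\end{proof}

\subsection{An inequality for extreme states}
The next lemma contains all that we use about the seeds.

\begin{lem}\label{lem:hash}
Let $q_1,\dots,q_N$ be the starting positions of $N$ consecutive independent letters of rank less than $k$. Let $v_n$ be random vectors of norm at most one, and let $e_n\in\{\pm1,\pm2\}$ and $P\in\Z$ be random. Let $h$ be a seed of rank $k$ independent of all these. For every nontrivial character $\chi$ of $\Z/m_{k-1}$,
\[
\E\Big\|\sum_n\chi\big(e_nh(q_n-P)\big)v_n\Big\|^2\le N^2/m_k+CNm_k^2 .
\]
\end{lem}
\begin{proof}
Since $m_{k-1}$ is odd, averaging over $h$ removes all cross terms with $q_n\not\equiv q_{n'}\pmod{m_k}$. The expected number of remaining pairs is $m_k^{-1}\sum_{z^{m_k}=1}\E|\sum_nz^{q_n}|^2$. The increments of $(q_n)$ equal one with probability at least $1/2$. For $z\ne1$ this gives $|1-\E z^{q_2-q_1}|\ge m_k^{-2}/C$. Summing geometric series yields $\E|\sum_nz^{q_n}|^2\le CNm_k^2$.
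\end{proof}

Let $\Phi_0$ be the Markov operator of a letter of rank $0$, and put
\[
f=\re b^2-\Phi_0(\re b^2),\qquad F_k^p=\frac{M_k}{N_k}\,\E\sum_{n\text{ active}}w_n^{-1}fw_n,\qquad \bar F_k=\avg_pF_k^p .
\]
The sum is over one $k$-stretch of phase $p$, with $w_n$ measured from its start. Note that $\|F_k^p\|\le3$.

For the next proofs, take independent $k$-stretches numbered $0,1,\dots$, with terminal letters conditioned to have rank exactly $k$. Let $W_i$ be the product of the letters before stretch $i$. Put $\kappa_i=0$ for $i<m_k$. For $i\ge m_k$, let $\kappa_i$ be the key of the string from the terminal letter of stretch $i-m_k$ to that of stretch $i-1$. Let $\Omega$ be the underlying probability space.

\begin{lem}\label{lem:phase}
For every $k\ge1$ we have $\|\bar F_k\|\le\eta$.
\end{lem}
\begin{proof}
The sum $\bar F_1=\varepsilon_0\sum_n(1-\varepsilon_0)^n\Phi_0^n(f)$ telescopes, so $\|\bar F_1\|\le2\varepsilon_0$. It suffices to prove
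\begin{equation}\label{eq:step}
\|\bar F_{k+1}\|\le\|\bar F_k\|+CM_k^2m_k^{-1/4}+Cm_k\varepsilon_k,
\end{equation}
since the errors sum to at most $\eta$. Let $\xi$ be a unit vector in a representation $H$ of $\Gamma$. Each $k$-stretch of a $(k+1)$-stretch has $c_k=0$ for exactly one phase of the latter. Therefore
\[
\langle\bar F_{k+1}\xi,\xi\rangle=\varepsilon_k\sum_{i\ge0}(1-\varepsilon_k)^i\alpha_i,\qquad \alpha_i=\E\langle F_k^{\kappa_i}W_i\xi,W_i\xi\rangle .
\]
Group the indices into intervals of size $m_k$. The first interval, and the variation of the weights within intervals, contribute $O(m_k\varepsilon_k)$. It remains to bound the average of $\alpha_i$ over any later interval $I$.

Put $\Psi=W_{1+\max I}\,\xi\in L^2(\Omega;H)$. For a letter $n$ of rank $0$, let $\mathsf X_n$ be the operator on $L^2(\Omega;H)$ that flips its bit $x$. Run stretch $i$ with phase $p$. Whenever an active time is followed by two letters $n,n+1$ of rank $0$, put $\tau_n^p=1$ and $\tau^p_{n+1}=-1$. Put $\tau_n^p=0$ for all other letters. Define
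\[
\Pi_i^p=\frac{M_k}{(1-\varepsilon_0)^2N_k}\sum_{n\in\text{stretch }i}\tau_n^p\mathsf X_n .
\]
Flipping a bit leaves all other letters unchanged, and $\tau^p_n$ does not depend on the bits of letter $n$. If $v$ is the vector reached just before that letter, it follows that $\langle\tau_n^p\mathsf X_n\Psi,\Psi\rangle=\E\,\tau_n^p\langle(\re b^2)v,v\rangle$. The same holds with any weight depending on earlier stretches. Hence $\alpha_i=\langle\Pi_i^{\kappa_i}\Psi,\Psi\rangle$.

Expand $\Pi_i^{\kappa_i}=\sum_\chi\chi(\kappa_i)\Pi_{i,\chi}$, where $\Pi_{i,\chi}=\avg_p\overline{\chi(p)}\,\Pi_i^p$. The trivial character contributes $\E\langle\bar F_kW_i\xi,W_i\xi\rangle$, which has modulus at most $\|\bar F_k\|$. Fix $\chi\ne1$ and put $V_i=\Pi_{i,\chi}\chi(\kappa_i)\Psi$. The second moment of the stretch length gives $\|V_i\|\le CM_k$.

Let $j<i$ belong to $I$. Operators attached to different stretches commute, so
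\[
|\langle V_i,V_j\rangle|=\big|\big\langle\Pi_{j,\chi}^*\chi(\kappa_i)\Psi,\ \Pi_{i,\chi}^*\chi(\kappa_j)\Psi\big\rangle\big|\le CM_k\|\Pi_{j,\chi}^*\chi(\kappa_i)\Psi\| .
\]
Stretch $j$ lies in the string defining $\kappa_i$, after its opening letter. Flipping the bit $x$ of a letter of that stretch at position $q_n$ changes $\kappa_i$ by $\pm2h(q_n-P)$. Remove from $\Pi_{j,\chi}^*\chi(\kappa_i)\Psi$ the common factor $\chi(\kappa_i)$, and the common unitary given by all letters from the terminal letter of stretch $j$ on. What remains depends on the closing seed $h$ only through the factors $\chi(\pm2h(q_n-P))$. Lemma \ref{lem:hash}, applied conditionally on the stretch length, bounds its norm by $CM_km_k^{-1/2}$.

Thus $\|\avg_{i\in I}V_i\|\le CM_km_k^{-1/4}$. There are at most $M_k$ characters, and \eqref{eq:step} follows.
\end{proof}

\begin{lem}\label{lem:erg}
Let $\psi\in S_\mu(C^*(\Gamma))$ be extreme, and let $\beta_k$ be $\delta_e$ or $Q_k*R_k$. Then $\|\Phi_{R_k}(x)-\psi(x)\|_{\beta_k*\psi}\to0$ for every $x\in C^*(\Gamma)$.
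\end{lem}
\begin{proof}
We have $R_k*Q_k*R_k=p_k\sum_{i,j}\mu_{<k}^{*i}*(\mu-\mu_{<k})*\mu_{<k}^{*j}$. The terms with $i+j=n$ sum to at most $p_k\mu^{*(n+1)}$. Those with $i+j\ge K/p_k$ have total mass at most $2/K$. The same argument applies to $R_k$. Hence, for $y\ge0$,
\[
(R_k*\beta_k*\psi)(y)\le(K+1)\psi(y)+2\|y\|/K .
\]
Let $x_N$ be as in Lemma \ref{lem:mean}. By \eqref{eq:almost}, $\|\Phi_{R_k}(x-x_N)\|\to0$ as $k\to\infty$. The Kadison--Schwarz inequality bounds the upper limit of the squared norm in the statement by $(K+1)\|x_N-\psi(x)\|_\psi^2+8\|x\|^2/K$. Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{prop}\label{prop:ineq}
Every extreme $\psi\in S_\mu(C^*(\Gamma))$ satisfies $|\psi(f)\re\psi(b)|\le\eta$.
\end{prop}
\begin{proof}
Let $\xi$ be the GNS vector of $\psi$. Put $\Psi=W_{m_k}\xi$ and $\kappa=\kappa_{m_k}$. All limits are as $k\to\infty$. Normalize $G^p=N_kF_k^p/(M_kz_k^p)$. Lemmas \ref{lem:walk} and \ref{lem:phase} give $\|\avg_pG^p\|\le\eta$.

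A $k$-stretch of phase $p$ has an active time with probability $z_k^p/z_k^0\ge1/2$. Let $\iota_p$ be the conditional law of the product up to the first such time. Then $G^p=\Phi_{\iota_p}\Phi_{R_k}(f)$. The measure $Q_k*R_k$ is the law of $w_n$ at the first return after the first letter of rank at least $k$. The first $m_k$ such letters all have rank $k$ with probability at least $1/2$. So the law of $gW_{m_k}$, with $g$ drawn from $\iota_\kappa$, is at most $4Q_k*R_k$. The Kadison--Schwarz inequality and Lemma \ref{lem:erg} give
\begin{equation}\label{eq:eigen}
\|G^\kappa\Psi-\psi(f)\Psi\|\to0 .
\end{equation}

Put $n=N_{k-1}$. Consider the nonterminal letters of stretch $0$, followed by the prefix of its terminal letter. They are the first $U+n^5$ terms of an independent sequence of letters of rank less than $k$. Here $U$ is independent of that sequence, with $\mathbb P(U=t)=N_k^{-1}(1-N_k^{-1})^t$. Run an auxiliary set of counters along the sequence. Let $\tau_t$ indicate that letter $t$ has rank $0$ and begins at a return time for these counters. Let $\mathsf Y_t$ flip its bit $y$. Summing over the last $n^2$ letters of the prefix, define
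\[
\Pi=\gamma\sum_t\tau_t\mathsf Y_t,\qquad Z=\gamma\sum_t\tau_t,\qquad\gamma=\frac{N_kp_k}{(1-\varepsilon_0)n^2}\le\frac{CM_k}{n^2}.
\]
The operator $\Pi$ is self-adjoint, and $\|(\Pi\Psi)(\omega)\|\le Z(\omega)$.

The law of the product up to time $U$, restricted to the event that $U$ is a return time, is $R_k/(N_kp_k)$. Shifting $U$ by at most $n^5$ changes its law by at most $2n^5/N_k=o(1/M_k)$ in $\ell^1$. Using Lemma \ref{lem:erg}, we get
\begin{equation}\label{eq:b}
\E Z\to1,\qquad\langle\Psi,\Pi\Psi\rangle=(R_k*\psi)(\re b)+o(1)\to\re\psi(b).
\end{equation}

Starting from a return time, the expected number of return times within $n^2$ letters is at most
\[
2\Big(1+\frac{n^2}{m_{k-1}N_{k-1}}\Big)\max_pz_{k-1}^p\le\frac{Cn^2}{M_k}.
\]
Indeed, only every $m_{k-1}$th $(k-1)$-stretch can contain return times. The factor $2$ accounts for conditioning the ranks. The renewal property now gives $\E Z^2\le C$, so $\|\Pi\Psi\|\le C$.

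Letters of rank less than $k$ move the position by at most $n$, and $L_k=n$. So the last $n^2$ letters of the prefix start at positions $q_t\ge P-n^4$. By \eqref{eq:key}, flipping the bit $y$ of such a letter changes $\kappa$ by $\pm h(q_t-P)$. As in Lemma \ref{lem:phase}, Lemma \ref{lem:hash} gives $\|\Pi\chi(\kappa)\Psi\|\le CM_km_k^{-1/2}$ for $\chi\ne1$. The Fourier coefficients of $p\mapsto G^p$ have norm at most $2$ and commute with $\Pi$. Since $M_k^2m_k^{-1/2}\to0$,
\[
|\langle G^\kappa\Psi,\Pi\Psi\rangle|\le|\langle(\avg_pG^p)\Psi,\Pi\Psi\rangle|+o(1)\le\eta\,\E Z+o(1).
\]
By \eqref{eq:eigen} and \eqref{eq:b}, the left side tends to $|\psi(f)\re\psi(b)|$.
\end{proof}

The remaining ingredient is proved in the Appendix.

\begin{prop}\label{prop:exist}
There is $\varphi\in S_\mu(C^*(\Gamma))$ with $\varphi(f)\ge1-\eta$ and $\varphi(b)=0$.
\end{prop}

\begin{thm}\label{thm:counter}
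For large $k_0$, the measure $\mu$ is generating and satisfies $\sum\mu(g)|g|/\log(2+|g|)<\infty$, and the extreme points of $S_\mu(C^*(\Gamma))$ are not dense.
\end{thm}
\begin{proof}
The assertions about $\mu$ are in Lemma \ref{lem:walk}. The trivial character $1_\Gamma$ has value $0$ at $f$ and $1$ at $b$. With $\varphi$ as in Proposition \ref{prop:exist}, the stationary state $\psi=\frac12(\varphi+1_\Gamma)$ satisfies $\psi(f)\re\psi(b)\ge(1-\eta)/4$. By Proposition \ref{prop:ineq}, it is not a limit of extreme points.
\end{proof}

\section{Examples and applications}

\begin{cor}
Let $2\le d\le\infty$. For every generating measure on $\F_d$ with finite first moment in the word length, $S_\mu(C^*(\F_d))$ is the Poulsen simplex. For some generating measure with finite moments of all orders less than one, it is neither Poulsen nor Bauer.
\end{cor}
\begin{proof}
Write $\F_d=\Z*\F_{d-1}$, and apply Theorems \ref{thm:poulsen} and \ref{thm:counter}. The traces form a closed Poulsen face \cite{BA,OSV}, so the simplex is never Bauer.
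\end{proof}

Every system in Ben Ayun's theorem becomes Poulsen after two free unitaries are adjoined.

\begin{cor}
Let a countable group $G\le U(B)$ generate $B$, and let $\mu$ be any generating measure on $G$. Let $\tilde\mu$ be the average, on $G*\F_2$, of $\mu$ and the uniform measure on $\{a^{\pm1},b^{\pm1}\}$. Then $S_{\tilde\mu}(B*C^*(\F_2))$ is the Poulsen simplex, and $S_\mu(B)$ is a closed face of it.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:poulsen} to $A_1=B*C^*(a)$ and $A_2=C^*(b)$. The measure $\tilde\mu$ is supported on elements with at most one syllable. The face comes from the quotient $a,b\mapsto1$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:exist} by constructing a permutation representation that recovers the counters from the lamps.

A \emph{mark} of rank $k\ge1$ in a configuration $\ell$ is a pair $u<u'$ of consecutive odd lamps with $u'-u\in[L_k,2L_k)$. It carries the seed encoded by $u'-u$, or a fixed seed if there is none. The \emph{reading} of $(p,\ell)$ is the following list of counters. Process the marks with $u'<p$ from left to right, by rules (1) and (2). In \eqref{eq:key}, take for $\ell'$ the lamps to the left of the opening mark, and for $\ell''$ the lamps strictly between the opening and closing marks. At the end add $p-u'$ to $c_0$, where $u'$ ends the last mark processed, or $u'=0$ if there is none.

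Call $(p,\ell)$ \emph{idle} if its reading is zero and $p-u'\ne1$. This depends only on $p$ and the lamps to the left of $p$. We change the action of $b$ on $Y$: at idle points it exchanges the values $2i$ and $2i+1$ of $\ell(p)$, and elsewhere it adds one as before. This is a permutation, so we obtain a new action of $\F_2$, and hence of $\Gamma$. Positions and lamp parities evolve as in the old action.

The element $b$ has no fixed point, and $b^2$ fixes exactly the idle points. A move with $s=a$ takes an idle point to a point that is not idle, since it either creates a mark ending at the old position or increases the reading of $c_0$. So $\langle f\delta_y,\delta_y\rangle\ge1-N_1^{-2}$ for idle $y\in Y$, while $\langle f\delta_y,\delta_y\rangle\ge-1$ for every $y$.

Start the walk at $(0,0)$, using the new action. Call a $1$-stretch \emph{clean} if all its nonterminal letters have $s=a$. For a $(k+1)$-stretch with $k\ge1$, list all moves of its nonterminal letters, including those in prefixes. Let $q_t$ be the position after $t$ of these moves. Call the stretch \emph{clean} if both conditions below hold.
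\begin{itemize}
\item[(C1)] $q_t-q_s>(t-s)/2-L_k$ for all $s\le t$.
\item[(C2)] After each move $t$, the set $\{q_0,\dots,q_{t-1}\}$, in increasing order, has no $\lfloor\sqrt{L_k}\rfloor$ consecutive members with even lamps.
\end{itemize}

\begin{lem}\label{lem:clean}
Conditionally on the past, a $k$-stretch fails to be clean with probability at most $1/N_k$.
\end{lem}
\begin{proof}
For a $1$-stretch the probability is at most $N_1\cdot N_1^{-2}$. Let $V$ be the number of moves listed for a $(k+1)$-stretch, so $\E V^2\le CN_{k+1}^3$. Condition on all ranks and seeds. The increments of $(q_t)$ are then independent and at least $-1$, and each is positive with probability at least $1-N_1^{-2}$. Thus $2^{t/2-q_t}$ is a supermartingale. By the maximal inequality, (C1) fails with probability at most $(V+1)2^{-L_k}$. Given the positions, the bits $y$ make the parities in (C2) independent and uniform. So (C2) fails with probability at most $V^22^{-\lfloor\sqrt{L_k}\rfloor}$. The lemma follows, since $\log_2N_{k+1}=m_k^{20000}$ is much smaller than $\sqrt{L_k}$.
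\end{proof}

Call time zero \emph{correct}. Call the time just after a letter of positive rank \emph{correct} if the lamps of its marker form a mark, all lamps to their right vanish, and the reading equals the true counters.

\begin{lem}\label{lem:correct}
Let $k\ge1$. If a clean $(k+1)$-stretch starts at a correct time, then so does each $k$-stretch in it. If $k=1$, the point is idle at every return time that lies in a clean $1$-stretch of it.
\end{lem}
\begin{proof}
By (C1), the lamps up to the marker preceding the stretch are not changed by its nonterminal letters. Also by (C1), each marker of rank $k$ in the stretch produces a mark. Lamps written earlier lie more than $2L_k$ to its left, and lamps written later lie more than $2L_k$ to its right.

We claim that no other mark of rank at least $k$ is created. Consider another new gap between consecutive odd lamps. It is covered by at most two outer segments $a^{3L_j}$ of markers of rank $j\ge k$, together with a part crossed by moves of displacement less than $8L_{k-1}$. By (C2), that part has length at most $8L_{k-1}(\sqrt{L_k}+2)<L_k$. If neither endpoint belongs to a marker of rank at least $k$, the gap is therefore shorter than $L_k$. Otherwise let $j$ be the largest rank involved. The gap then has length in $[2L_j,7L_j]$, and is not a mark. This proves the claim. It also applies whenever $b$ acts during a move, because the lamps to the left of the current position are then the same as at the end of that move.

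Consequently the counters of index at least $k$ are read correctly throughout. Between an opening marker and its closing marker we have $c_k\ne0$, so the point is never idle. The lamps between these two marks were zero before, and hence equal the increment $\ell''$ in \eqref{eq:key}.

Suppose the opening letter starts at position $q$. By (C1), all earlier lamps lie to the left of $q+L_k$, and $P>q+N_{k-1}^5/2+2L_k$. So only the opening letter has changed the lamps in $[P-N_{k-1}^4,P)$, and their parities are those of $\ell'$. The key is thus read correctly, which proves the first assertion.

Let $k=1$. At a time in a clean $1$-stretch, $p-u'$ is congruent modulo $3$ to the number of letters read in that stretch. So $c_0$ is also read correctly. At a return time $p-u'\ne1$, and the point is idle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $\omega$ be the vector state of $\delta_{(0,0)}\in\ell^2(Y)$, and let $\varphi$ be a cluster point of $R_K*\omega$ as $K\to\infty$. By \eqref{eq:almost} it is stationary. Since $b$ has no fixed point, $\varphi(b)=0$.

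Consider a return time in the first $K$-stretch, with $K\ge2$. By Lemma \ref{lem:correct} and descending induction, the point is idle provided that the $k$-stretch containing this time is clean for every $1\le k\le K$.

Fix $k$, and take a $k$-stretch on which the counters of index at least $k$ vanish. Conditionally on the past, its expected number of return times is at least $N_k/(2M_k)$. By Lemma \ref{lem:clean} and the Cauchy--Schwarz inequality, the event that it is not clean contributes at most $\sqrt{2N_k}$ to this expectation. Hence the $R_K$-probability of reaching a point that is not idle is at most $\sum_{k\ge1}3M_k/\sqrt{N_k}\le\eta$. Therefore $\varphi(f)\ge1-\eta$.
\end{proof}

\end{document}
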